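\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}\newcommand{\A}{\mathbf A}\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}\newcommand{\PP}{\mathcal P}\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ww}{\mathsf w}\newcommand{\ee}{\mathbf e}
\newcommand{\GL}{{\rm GL}}\newcommand{\As}{{\rm As}}\newcommand{\Nr}{{\rm Nr}}
\newcommand{\Fil}{{\rm Fil}}\newcommand{\Iw}{{\rm Iw}}\newcommand{\vol}{{\rm vol}}
\newcommand{\Eis}{{\rm Eis}}\newcommand{\dd}{{\rm d}}\newcommand{\hchi}{\widehat\chi}

\title[$p$-adic Asai $L$-functions and local zeta elements]{Integral $p$-adic Asai $L$-functions and local zeta elements for ${\rm GL}_2$ over CM fields}
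\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a cohomological cuspidal automorphic representation of ${\rm GL}_2$ over a CM field. If $\pi$ is nearly $p$-ordinary, we prove the conjecture of Coates and Perrin-Riou for its Asai $L$-function, with integrality for Hida's period and for arbitrary conductor, apart from poles which can occur only when $\pi$ is conjugate self-dual up to twist. If $p$ splits completely and $\pi$ is unramified at $p$, we remove the ordinarity: the critical values are the dual exponentials of one class in local Iwasawa cohomology, as predicted by Perrin-Riou.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Coates and Perrin-Riou (\cite{cpr}, \cite{co}) predict that the critical values of the cyclotomic twists of an ordinary motive are interpolated by one bounded measure. Without ordinarity, Perrin-Riou (\cite{pr95}) predicts that the bounded object is a class in Iwasawa cohomology. We study both predictions for Asai $L$-functions of $\GL_2$ over CM fields.

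Over an imaginary quadratic field, Loeffler and Williams (\cite{lw}, see also \cite{bgv}) constructed the measure in the ordinary case, and Deo (\cite{deo}) treated small slopes. Namikawa (\cite[Theorem 1.1]{na}) treated nearly ordinary representations over any CM field. He assumes that $p$ is unramified and larger than the weight, and that the conductor is square-free and satisfies further local conditions. He obtains one measure for each critical point, with an unspecified denominator. The relation between these measures and their integrality are left open (\cite[(1.1), Conjecture 4.2]{na}).

We now state our results. Let $E$ be a CM field, $F$ its maximal totally real subfield, and $p$ any odd prime. We identify $\C$ with $\overline\Q_p$, and let $\OO$ be the ring of integers of a sufficiently large finite extension $K$ of $\Q_p$. Let $\pi$ be a cohomological cuspidal automorphic representation of $\GL_2(\A_E)$ with central character $\omega_\pi$. Its weight gives integers $n_\sigma\ge0$, for $\sigma:F\to\R$, and an integer $\ww$ such that $\pi\otimes|\det|_E^{-\ww/2}$ is unitary (Section \ref{sec:wt}).

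Let $\chi$ be a Hecke character of $F$, unramified outside $p\infty$, with $\chi_\infty=\Nr^k$ on $F_\infty^\times$. We call $\chi$ \emph{critical} if
\[ 0\le j_\sigma\le n_\sigma\quad\text{for all }\sigma,\qquad j_\sigma:=k+\ww+n_\sigma .\]
These characters give the left half of the critical range. We call $\chi$ \emph{exceptional} if
\[ \chi^2\omega_\pi|_{\A_F^\times}=|\cdot|^2\qquad\text{and}\qquad \pi^\vee\cong\pi^c\otimes(\chi|\cdot|^{-1})\circ\Nr_{E/F}. \]
Exceptional characters are finite in number and are not critical. There are none unless $\pi$ is conjugate self-dual up to twist.

The $p$-adic avatar $\hchi$ is a character of the Galois group $\GG$ of the maximal totally real abelian extension of $F$ unramified outside $p$. Let $\Gamma\subset\Z_p^\times/\{\pm1\}$ be the cyclotomic quotient of $\GG$, and put $\Lambda=\OO[[\Gamma]]$. Let $\mathfrak a(\GG)\subset\OO[[\GG]]$ and $\mathfrak a(\Gamma)\subset\Lambda$ be the ideals of elements vanishing at the exceptional characters of these groups. \emph{If there is no exceptional character, one takes $a=1$ in the theorems below.} For a period $\Omega$ and a refinement $\theta$ (Section \ref{sec:ref}), put
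\[ L^{\rm alg}(\chi)=\frac{L^{(p\infty)}(0,\As^+(\pi)\otimes\chi)}{\Omega\,\prod_\sigma(-2\pi i)^{j_\sigma+1}},\qquad
\mathcal E_v(\chi)=\frac{\prod_{\sigma\mid v}j_\sigma!}{\gamma(0,\theta_v\chi_v,\psi_{F,v}^{-1})}\quad(v\mid p). \]
Here the $L$-function has its correct Euler factor at every finite place prime to $p$.

\begin{thm}\label{thm:A}
Suppose that $\pi$ is nearly $p$-ordinary, let $\theta$ be the ordinary refinement, and let $\Omega$ be an integral period (Definition \ref{dfn:per}). For each $a\in\mathfrak a(\GG)$ there is a unique $\mathscr L_a\in\OO[[\GG]]$ such that
\begin{equation}\label{eq:int}
\hchi(\mathscr L_a)=\hchi(a)\prod_{v\mid p}\mathcal E_v(\chi)\cdot L^{\rm alg}(\chi)
\end{equation}
for all critical $\chi$.
\end{thm}

For the second theorem, let $V_v$ be the four-dimensional crystalline representation attached to $\As^+(\pi_v)$. Let $H^1_\Iw(F_v,V_v)$ be its Iwasawa cohomology, a $\Lambda[1/p]$-module of rank four, and let $\exp^*_\chi$ be the dual exponential map at $\chi$ (Section \ref{sec:gal}).

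\begin{thm}\label{thm:B}
Let $\Sigma$ be the set of places $v\mid p$ of $F$ at which $\pi$ is not nearly ordinary. Suppose that $\Sigma\neq\emptyset$ and that, for each $v\in\Sigma$, we have $F_v=\Q_p$, $v$ splits in $E$, and $\pi_v$ is unramified. For each $a\in\mathfrak a(\Gamma)$ there is a class
\[ \mathbf z_a\in\bigotimes_{v\in\Sigma}H^1_\Iw(F_v,V_v)\qquad(\text{tensor product over }\Lambda[1/p]) \]
such that, for all critical characters $\chi$ of $\Gamma$,
\[ \Bigl(\bigotimes_{v\in\Sigma}\exp^*_\chi\Bigr)(\mathbf z_a)=\hchi(a)\prod_{v\mid p,\ v\notin\Sigma}\mathcal E_v(\chi)\cdot L^{\rm alg}(\chi). \]
\end{thm}

Thus the two theorems cover every odd $p$ which splits completely in $E$ and is prime to the conductor of $\pi$, with no condition on slopes. For the remaining primes we have the following.

\begin{thm}\label{thm:C}
Let $\theta$ be any refinement of $\pi_p$, of slope $h$. For each $a\in\mathfrak a(\Gamma)$ there is a distribution $\mathscr L_a$ of order $h$ on $\Gamma$ which satisfies \eqref{eq:int} for all critical characters of $\Gamma$. It is unique if $h<1+\min_\sigma n_\sigma$.
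\end{thm}

In Theorem \ref{thm:C} a $\gamma$-factor may vanish. The right side of \eqref{eq:int} then means the value at $s=0$ of the corresponding product of functions of $s$. Theorems \ref{thm:B} and \ref{thm:C} are insensitive to scaling $\Omega$, and one may take Hida's period of the newform.

\begin{rem}
\begin{enumerate}
\item Theorem \ref{thm:A} implies \cite[Conjecture 4.2]{na}, and so the relation \cite[(1.1)]{na}, unless $\pi$ is conjugate self-dual up to a twist unramified outside $p\infty$ (Corollary \ref{cor:CPR}). For $F=\Q$, \cite{lw} interpolates the imprimitive $L$-function, and excludes poles only when the restricted nebentypus does not have $p$-power conductor.
\item Poles at exceptional characters do occur (Remark \ref{rem:pole}). The theorem of \cite{na} is stated without a pole also for conjugate self-dual $\pi$, and we do not recover that assertion. The factor $1-q_{v_0}^{-2}\sigma_{v_0}^2$ inverted at the end of its proof vanishes at the avatar of $|\cdot|^{-1}$, so it is not a unit.
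\item The coordinates of $\mathbf z_a$, in bases of the $H^1_\Iw(F_v,V_v)$ modulo torsion, are $4^{\#\Sigma}$ bounded ``signed'' $p$-adic $L$-functions. The closest earlier result is the signed decomposition of \cite{deo}. There $F=\Q$, the nebentypus is trivial, $\pi$ is ordinary at one prime above $p$, and ${\rm ord}_p(a_{\mathfrak p})>\lfloor n/(p-1)\rfloor$ at the other. If $\Sigma=\{v\}$ and $V_v$ is irreducible, then $\mathbf z_a$ is unique by the theorem on universal norms of \cite{pr00}.
\item Our Eisenstein classes come from the topological polylogarithm of Beilinson, Kings and Levin (\cite{bkl}, and \cite{gr} for totally real fields). We represent them by Thom forms as in \cite{bcg}. For the standard $L$-function of an elliptic modular form, the passage from modular symbols to local Iwasawa cohomology through the $p$-adic Langlands correspondence goes back to Emerton and Colmez (see \cite{zh}, \cite{cw}). Lemma \ref{lem:wach} adapts Berger--Breuil \cite{bb}, and the use of lattices with finite resolutions follows Spie\ss\ and Gehrmann (see \cite{ge}). The new point for Theorem \ref{thm:B} is that the Asai period defines a mirabolic-invariant functional with torsion coefficients, and that its dual maps to the tensor product of two Wach modules.
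\item We do not show that $\mathbf z_a$ comes from global cohomology. Nor do we construct it at non-ordinary places other than those allowed in Theorem \ref{thm:B}. At such places the local Galois representation is in general not determined by $\pi_v$ and the weight.
\end{enumerate}
\end{rem}

Sections \ref{sec:not} and \ref{sec:set} fix the setting, and Section \ref{sec:CPR} deduces the conjecture from Theorem \ref{thm:A}. Sections \ref{sec:eis} and \ref{sec:coh} construct the mirabolic functional, and Section \ref{sec:unf} expresses its values by zeta integrals. The theorems are proved in Section \ref{sec:main}, using the local computations of Sections \ref{sec:tame}, \ref{sec:p} and \ref{sec:inf}.

\section{Notation}\label{sec:not}

Put $d=[F:\Q]$ and $\A=\A_F$, and let $c$ be the conjugation of $E/F$. We extend each $\sigma:F\to\R$ to an embedding $\sigma$ of $E$. Through $\C=\overline\Q_p$, an embedding $\sigma$ determines a $p$-adic place $v$, and we write $\sigma\mid v$. We use multi-indices, such as $a^m=\prod_\tau\tau(a)^{m_\tau}$ for $a\in E_p^\times$. The field $K$ is enlarged finitely many times, independently of $\chi$, and $\varpi$ is its uniformizer.

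The avatar of $\chi$ is $\hchi(x)=\chi(x)\Nr(x_\infty)^{-k}\Nr(x_p)^k$. We write $[x]$ for the image of an idele $x$ in $\GG$ or $\Gamma$. For $u\in\OO_{F,p}^\times$ we have $[u]=\Nr(u)$ in $\Gamma$. If $F_v=\Q_p$, then $p\in F_v^\times$ has trivial image in $\Gamma$.

Let $\psi_F$ be the character of $\A/F$ which is $e^{2\pi i{\rm Tr}(x)}$ at infinity. Choose $\xi\in E$ with $\xi^c=-\xi$ such that
\[ \ell(x)=(x-x^c)/\xi \]
maps $\OO_{E,p}$ onto $\OO_{F,p}$. Whittaker models are taken with respect to $\Psi=\psi_F\circ\ell$, which is trivial on $\A$. Additive measures are self-dual, so that $\vol(\OO_{E,v})=\vol(\OO_{F,v})^2$ for $v\mid p$. Multiplicative measures give the units volume one.

Put $G=\GL_{2/E}$, $H=\GL_{2/F}$, $G_p=G(E_p)$ and $[a,b]=\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$. Let $P=\{[a,b]\}\subset H$ be the stabilizer of the row vector $\ee=(0,1)$, let $N$ be its unipotent radical, and put $P_0=P(\OO_{F,p})$.

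\section{Settings on Asai representations}\label{sec:set}

\subsection{Weights}\label{sec:wt}
For families of integers $n_\tau\ge0$ and $m_\tau$ indexed by $\tau:E\to\C$, let $\PP$ be the space of polynomials in $Z=(Z_\tau)$ of degree at most $n_\tau$ in $Z_\tau$, with the action
\[ (gQ)(Z)=(\det g)^{m-n}(g_{11}-g_{21}Z)^n\,Q\Bigl(\frac{g_{22}Z-g_{12}}{g_{11}-g_{21}Z}\Bigr). \]
In particular $[a,b]Q=a^mQ((Z-b)/a)$. Let $\PP_\OO$ be the lattice of polynomials over $\OO$. We assume that $\pi_\infty\otimes\PP^*$ has non-zero relative Lie algebra cohomology. Then $n_\sigma=n_{\sigma c}$, and $\ww=m_\sigma+m_{\sigma c}-n_\sigma$ is independent of $\sigma$. For critical $\chi$ put
\[ Q_k=\prod_\sigma\ell_\sigma(Z)^{j_\sigma},\qquad \ell_\sigma(Z)=(Z_\sigma-Z_{\sigma c})/\sigma(\xi). \]
The $N$-invariants of $\PP$ are polynomials in the $\ell_\sigma$. Hence $Q_k$ spans the subspace of $\PP$ on which $P$ acts by $\Nr(\det)^{-k}$.

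\subsection{Refinements}\label{sec:ref}
For a place $w\mid p$ of $E$, let $\Pi_w$ be the tensor product of $\pi_w$ with the factors of $\PP$ above $w$. Put $\Pi=\bigotimes_w\Pi_w=\pi_p\otimes\PP$. Its central character is $p$-adically unitary.

A \emph{refinement} of $\pi_w$ is a character $\theta_w$ such that $\pi_w$ embeds in a normalized induction ${\rm Ind}(\theta_w,\theta'_w)$. Put $\nu(u)=\theta_w(u)|u|_E^{-1/2}u^m$. The refinement is \emph{ordinary} if $\nu$ takes values in $\OO^\times$. We say that $\pi$ is nearly ordinary at $v$ if it has an ordinary refinement at each $w\mid v$. The slope of $\theta=(\theta_w)_{w\mid p}$ is $h={\rm ord}_p\,\nu(p)$, with $p\in E_p^\times$. We write $\theta_v$ for the restriction of $\prod_{w\mid v}\theta_w$ to $F_v^\times$.

Let $\mathsf J_w$ be one of the following two spaces of functions on $E_w^\times$:
\begin{itemize}
\item the line $K\theta_w$, for a refinement $\theta_w$;
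\item if $E_w=\Q_p$ and $\pi_w$ is unramified, the plane of $K$-valued functions on $\Q_p^\times/\Z_p^\times=\Z$ satisfying the linear recurrence whose characteristic roots are the Satake parameters.
\end{itemize}
Let $E_w^\times$ act on it by $(\nu(u)\eta)(a)=|u|_E^{-1/2}u^m\eta(au)$. By the description of the Kirillov model, for $\eta\in\mathsf J_w$ and $f_0\in C_c^\infty(E_w)$ there is a unique Whittaker function $W$ of $\pi_w$ with
\begin{equation}\label{eq:kir}
W([a,0])=\eta(a)|a|_E^{1/2}\int_{E_w}f_0(x)\Psi(ax)\,\dd x .
\end{equation}
Put $\langle f_0Q\otimes\eta\rangle=W\otimes Q$. This defines $\langle f\otimes\eta\rangle\in\Pi_w$ for compactly supported locally polynomial $f$ of degree at most $n$, and
\begin{equation}\label{eq:equiv}
[u,b]\,\langle f\otimes\eta\rangle=\bigl\langle f\bigl((x-b)/u\bigr)\otimes\nu(u)\eta\bigr\rangle .
\end{equation}
Let $W_\theta\in\pi_p$ be given by \eqref{eq:kir} with $\eta=\theta$ and $f_0=\mathbf 1_{\OO_{E,p}}$.

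\subsection{Local Galois representations}\label{sec:gal}
The cyclotomic character has Hodge--Tate weight $1$. Put $\zeta_r=e^{2\pi i/p^r}$, let $t$ be the corresponding period, and let $\sigma_u\zeta_r=\zeta_r^u$.

Assume the hypotheses of Theorem \ref{thm:B}. For every $w\mid p$, take $\mathsf J_w$ to be the ordinary line if $w$ is ordinary, and the plane otherwise. Let $v=ww'\in\Sigma$, and put $n=n_w$ and $m_v=m_w+m_{w'}$. If $w$ is not ordinary, the determinant of $\nu(p)$ on $\mathsf J_w$ has valuation $n+1$. Its trace is the eigenvalue of the Hecke operator $p^{m_w}T_w$, which preserves integral cohomology. So the eigenvalues of $\nu(p)$ have valuations in the open interval $(0,n+1)$.

In both cases put $D_w=\mathsf J_w^*$, let $\varphi$ be the inverse transpose of $\nu(p)$, and let $\omega_w\in D_w$ be evaluation at $1$. Set
\[ \Fil^{-n-1}D_w=D_w,\qquad\Fil^{-n}D_w=\Fil^0D_w=K\omega_w,\qquad\Fil^1D_w=0 .\]
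Since $\omega_w$ is a cyclic vector for $\varphi$, this module is weakly admissible and absolutely irreducible. Let $V^\flat_w$ be the corresponding crystalline representation, and put $V_v^\flat=V_w^\flat\otimes V_{w'}^\flat$.

Let $V_w$ be any two-dimensional crystalline representation with Hodge--Tate weights $-m_w$ and $n+1-m_w$, for which the eigenvalues of $\varphi^{-1}$ are $p^{1/2}$ times the Satake parameters. Put $V_v=V_w\otimes V_{w'}$. (By \cite{ahtw}, the dual of the Galois representation of $\pi$ provides such a $V_w$. We do not use this.) If $w$ is not ordinary then $V_w(m_w)\cong V_w^\flat$, and otherwise $V^\flat_w$ is a quotient of $V_w(m_w)$. The kernel of $V_v(m_v)\to V_v^\flat$ is therefore zero or absolutely irreducible of dimension two, so its $H^2_\Iw$ vanishes. Hence
\begin{equation}\label{eq:surj}
H^1_\Iw(F_v,V_v)\longrightarrow H^1_\Iw(F_v,V_v^\flat(-m_v))\quad\text{is surjective.}
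\end{equation}
Here $H^1_\Iw(F_v,-)$ is the part of the cyclotomic Iwasawa cohomology fixed by $\sigma_{-1}$, with $p$ inverted.

Let $\omega_v$ be the basis of the line $\Fil^{m_v}D_{\rm cris}(V_v)$ which maps to $\omega_w\otimes\omega_{w'}$. For critical $\chi$, the space $\Fil^0D_{\rm cris}(V_v(-k))$ is spanned by $t^k\omega_v$. Let $z_{r,k}\in H^1(\Q_p(\zeta_r),V_v(-k))$ be the image of $z\in H^1_\Iw(F_v,V_v)$. For $r$ large, define $\exp^*_\chi(z)\in\overline\Q_p$ by
\[ \sum_{u\in(\Z/p^r)^\times}\chi_v(u)^{-1}\sigma_u\exp^*(z_{r,k})=\exp^*_\chi(z)\,t^k\omega_v .\]
This is independent of $r$, and $\exp_\chi^*(\lambda z)=\hchi(\lambda)\exp^*_\chi(z)$ for $\lambda\in\Lambda$.

We recall three facts on Wach modules. Let $V$ be crystalline with Hodge--Tate weights in $[0,h_0]$. Let $T$ be a stable lattice, $\mathbf D(T)$ its $(\varphi,\Gamma)$-module, and $D=D_{\rm cris}(V)$. Let $\mathscr R\subset K[[X]]$ be the ring of series converging on the open unit disc.
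\begin{itemize}
\item[(W1)] The Wach module $\mathbf N\subset\mathbf D(T)$ is the $\OO[[X]]$-span of a basis of $\mathbf D(T)$. It is stable under the $\sigma_u$, and $\mathbf N\subset\varphi^*\mathbf N\subset(\varphi(X)/X)^{-h_0}\mathbf N$. In particular it is stable under $\psi$. Its formation commutes with tensor products and direct sums (\cite{be04}).
\item[(W2)] $\mathscr R\otimes\mathbf N$ is the set of $y\in\mathscr R\otimes D$ with $\varphi^{-r}(y)\in\Fil^0(\Q_p(\zeta_r)((t))\otimes D)$ for all $r\ge1$. Here $\varphi^{-r}(X)=\zeta_re^{t/p^r}-1$ (\cite{be04}, \cite[\S3]{bb}).
\item[(W3)] $\mathbf D(V)^{\psi=1}$ is the Iwasawa cohomology of $V$. If $y\in\mathbf N^{\psi=1}$ corresponds to $z$ and $r\geq 1$, then $\exp^*(z_{r,j})$ is the term in $t^j$ of $p^{-r}\varphi^{-r}(y)$ (\cite{cc}, \cite[Theorem II.6]{be03}).
\end{itemize}

\section{The conjecture of Coates and Perrin-Riou}\label{sec:CPR}

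Up to Remark \ref{rem:pole} we follow the conventions and standing hypotheses of \cite[Sections 3, 4]{na}. Thus $\pi$ is unitary and nearly $p$-ordinary, $p$ is unramified in $E$, and $p>n_\sigma$. Let $\phi=|\cdot|^{n-\alpha}\phi_0$, where $0\le\alpha\le n$, $n-\alpha$ is parallel, and $\phi_0$ has finite order and $p$-power conductor. Put $s=n-\alpha+1$. The twist by $\phi$ is critical exactly when $\phi_{0,\sigma}(-1)=(-1)^{\alpha_\sigma}$ for all $\sigma$. (This is the parity of \cite{gh} and \cite{lw}. The sign $(-1)^{n-\alpha}$ printed in \cite{na} agrees with it for even $n$.)

Write $L_v$ and $\gamma_v$ for the local factors of $\As^+(\pi)\otimes\phi_0$ at $s$. The modified Euler factors $\mathcal E_v^{\rm Co}$ of \cite[Section 4]{na} satisfy
\begin{equation}\label{eq:co}
\mathcal E^{\rm Co}_vL_v\gamma_v=\gamma(s,\theta'_v\phi_{0,v},\psi_{F,v})\quad(v\mid p),\qquad
\mathcal E^{\rm Co}_\sigma L_\sigma\gamma_\sigma=\frac{2\,\alpha_\sigma!}{(-2\pi i)^{\alpha_\sigma+1}} .
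\end{equation}
The first identity is the definition. For the second, insert the factors listed in \cite[Section 3.2]{na}. For either parity of $n-\alpha$ the $\Gamma_\R$-factors cancel, and what remains is $i^{-(2n-\alpha+2)}i^{2n+3}\Gamma_\C(\alpha+1)$.

\begin{cor}\label{cor:CPR}
Suppose that $\pi^c\not\cong\pi^\vee\otimes\phi_0\circ\Nr_{E/F}$ for all $\phi_0$ of finite order and $p$-power conductor. There is an element of $\OO[[{\rm Cl}_F^+(p^\infty)]]$ whose value at $\widehat\phi$ is
\[ \mathcal E^{\rm Co}_\infty\,\mathcal E^{\rm Co}_p\,L(s,\As^+(\pi)\otimes\phi_0)/\Omega_{\pi,p} \]
for all critical $\phi$ and all $\alpha$ simultaneously. Here $L$ is the completed $L$-function and $\Omega_{\pi,p}$ is Hida's canonical period.
\end{cor}

\begin{proof}
The representation $\pi^\vee=\pi\otimes\omega_\pi^{-1}$ has the ordinary refinement $\theta'^{-1}$. Choose $\ww$ so that $\pi^\vee\otimes|\det|^{\ww/2}$ is cohomological. This representation has no exceptional character, and $\Omega_{\pi,p}$ is an integral period for it by Remark \ref{rem:hida}. The character $\chi=\phi^{-1}|\cdot|^{-\ww}$ is critical for it, with $j_\sigma=\alpha_\sigma$.

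We have $\gamma(s,\eta,\psi_{F,v})=\gamma(1-s,\eta^{-1},\psi_{F,v}^{-1})^{-1}$. By \eqref{eq:co} and the functional equation (\cite{kr}), the value in the statement is therefore
\[ 2^d\,\epsilon^{(p\infty)}(s,\As^+(\pi)\otimes\phi_0)\,\hchi(\mathscr L_1), \]
with $\mathscr L_1$ as in Theorem \ref{thm:A}. The $\epsilon$-factor equals $\epsilon_0\widehat\phi(\mathfrak c)$ for a constant $\epsilon_0$ and an idele $\mathfrak c$ prime to $p$. The local parameters of $\pi$ away from $p$ are $p$-integral by \cite{va}, so $\epsilon_0$ is a $p$-adic unit by \cite[\S6]{de}.
\end{proof}

\begin{rem}\label{rem:pole}
The factor $a$ in Theorem \ref{thm:A} cannot be omitted. Let $F=\Q$, let $p$ be unramified in $E$, and let $M\ne E$ be an imaginary quadratic field in which $p$ splits. Let $\lambda$ be a Hecke character of $M$, unramified at $p$, of infinity type $(z/|z|)^2$, whose restriction to $\Q$ is the even quadratic character $\varepsilon=\varepsilon_M\varepsilon_E$. Let $\pi$ be the base change to $E$ of the automorphic induction of $\lambda$, twisted by $|\det|^{-1/2}$. It is ordinary with $n=1$, and
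\[ L(s+1,\As^+(\pi)\otimes\chi)=L(s,\chi)\,L(s,\varepsilon\chi)\,L(s,{\rm Ind}\,\lambda^2\otimes\chi). \]
So $\mathscr L_a/a$ is a non-zero constant times the product of two Kubota--Leopoldt functions and the $p$-adic $L$-function of an ordinary CM form of weight $5$. Evaluate at $\chi=|\cdot|^2$. The first factor has a pole. The second is non-zero by the $p$-adic class number formula. The third is a non-zero multiple of the critical value $L(1,\lambda^2)\ne0$.
\end{rem}

\section{Eisenstein classes}\label{sec:eis}

Let $\widetilde X=\prod_\sigma\GL_2(\R)^+/{\rm SO}(2)$. Fix a compact open $U_H^p\subset H(\A_f^p)$ such that $U_H^pU$ is neat for every compact open $U\subset H(F_p)$. Put
\[ \widetilde Y_U=H(F)^+\backslash\bigl(\widetilde X\times H(\A_f)\bigr)/U_H^pU,\qquad Y_U=\widetilde Y_U/\R_{>0}, \]
where $\R_{>0}$ is embedded diagonally in the center. Then $Y_U$ is an oriented manifold of dimension $3d-1$. A $U$-module defines a local system on it, whose sections satisfy $s(gu)=u^{-1}s(g)$.

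On one factor of $\widetilde X$ write $g=\rho\,[y,x]$ with $\rho,y>0$, and put $z=x+iy$. For $v=(v_1,v_2)\in\R^2$ put
\[ \mathbf U_\sigma=-\dd\bigl(e^{-\pi|vg|^2}\vartheta\bigr),\qquad\vartheta=\frac1{2\pi}\Bigl(\dd\arg(v_1z+v_2)+\frac{\dd x}{2y}\Bigr). \]
This closed $2$-form is smooth across $v=0$, is Schwartz in $v$, and has integral one over $\R^2$. It is invariant under $(v,g)\mapsto(v\gamma^{-1},\gamma g)$ for $\gamma\in\GL_2(\R)^+$. Put $\mathbf U=\bigwedge_\sigma\mathbf U_\sigma$.

Let $\Phi$ be an $\OO$-valued $U_H^p$-invariant Schwartz function on $(\A_f^p)^2$ with $\int\Phi=0$. Let $\ZZ\subset F_p^2\setminus\{0\}$ be compact, open and $U$-stable, and let ${\rm LP}(\ZZ)$ be the space of locally polynomial functions $\ZZ\to\C$. For $f\in{\rm LP}(\ZZ)$ and $u\in F_\infty^2$ put
\[ \Xi(f)(u,g)=\sum_{v\in F^2}\Phi(vg^p)\,f(vg_p)\,\mathbf U(v-u,g_\infty). \]

\begin{prop}\label{prop:eis}
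There are classes $\Eis_\Phi\in H^{2d-1}(Y_U,{\rm Meas}(\ZZ,\OO))$, compatible with shrinking $U$ and $\ZZ$ and with translation by $H(F_p)$, which have the following property. Their image with coefficients in ${\rm LP}(\ZZ)^*$ is represented by the integral of $\Xi(f)|_{u=0}$ along the fibers of $\widetilde Y_U\to Y_U$, up to a sign depending only on $d$.
\end{prop}

\begin{proof}
After translating the data, we may work on the component $\Delta\backslash\widetilde X/\R_{>0}$ where $g_f=1$. Choose a $\Delta$-stable lattice $L\subset F^2$ of periods of $\Phi$ and of $\ZZ$, and let $\mathcal T$ be the bundle over this component with fiber $F_\infty^2/L$. The points $v\in F^2\cap\ZZ$ with $\Phi(v)\ne0$ define a finite multisection $\mathcal D\subset\mathcal T$, disjoint from the zero section. The modules $M={\rm Meas}(\ZZ,\OO)$ and $M'={\rm LP}(\ZZ)^*$ over $L\rtimes\Delta$ give local systems on $\mathcal T$.

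Both have $H^i(L,-)=0$ for $i<2d$. For $M$, which is free over $\OO[[L\otimes\Z_p]]$, this follows from the Koszul complex. For $M'$ it follows by duality and the K\"unneth formula, since $f\mapsto f(x+1)-f(x)$ is surjective on ${\rm LP}(\Z_p)$. Hence $H^{2d-1}(\mathcal T,M)=0$ and $H^{2d}(\mathcal T,M)\subset M_L$. The Gysin sequence becomes
\[ 0\to H^{2d-1}(\mathcal T\setminus\mathcal D,M)\xrightarrow{\ {\rm res}\ }H^0(\mathcal D,M)\xrightarrow{\ {\rm sum}\ }M_L=\OO[\ZZ/(L\otimes\Z_p)], \]
and ${\rm res}$ is injective for $M'$ as well. The section which sends $v$ to $\Phi(v)$ times the Dirac measure at $v$ has sum zero, by $\int\Phi=0$ and the Chinese remainder theorem. So it is the residue of a unique class. Let $\Eis_\Phi$ be the pull-back of this class by the zero section. Uniqueness gives the independence of $L$ and the compatibilities.

It remains to identify the class with coefficients in $M'$. Away from $\mathcal D$, the closed form $\Xi(f)$ decays exponentially as the central parameter $\rho$ tends to $\infty$. As $\rho\to0$ it is $O(\rho^A)$ for every $A$, by Poisson summation. Indeed $\Phi(v)f(v)$ is a finite sum of polynomials times periodic functions of mean zero. So the fiber integral of $\Xi$ is a closed $M'$-valued form on $\mathcal T\setminus\mathcal D$. Near $v\in\mathcal D$ only the term indexed by $v$ is singular, and its residue is $\pm\Phi(v)f(v)$ because $\int\mathbf U=1$. We conclude by the injectivity of ${\rm res}$.
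\end{proof}

\section{Cohomology classes}\label{sec:coh}

\subsection{Cuspidal classes and periods}
Let $Y^G$ denote the locally symmetric spaces of $G$ formed with $X_G=G(E_\infty)/{\rm U}(2)^d\R_{>0}$. The space $X_G$ maps onto the product of $d$ upper half-spaces $\{(z,y)\in\C\times\R_{>0}\}$. To a Whittaker function $W$ of $\pi_f$, the Eichler--Shimura--Harder map (\cite{hi}) attaches the closed $\PP^*$-valued $d$-form
\begin{equation}\label{eq:four}
\delta(W)(g)(Q)=\sum_{a\in E^\times}W([a,0]g)\cdot[a,0]^*\,\mathcal W([a,0]Q),\qquad\mathcal W=\bigwedge_\sigma\mathcal W_\sigma .
\end{equation}
Here $\mathcal W_\sigma$ is a $1$-form on the upper half-space, normalized in Lemma \ref{lem:whit}. We pass to $p$-adic local systems by replacing $Q$ with $g_pQ$. The form $\delta(W)$ decreases rapidly together with its derivatives, so it defines a class with compact support (\cite{bo}).

For a refinement $\theta$ and $r$ large, the group $\mathcal K_0=\mathcal K_0(p^r)\subset G_p$ acts on $W_\theta$ by a character. So it preserves $L_\theta=W_\theta\otimes\PP_\OO$.

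\begin{dfn}\label{dfn:per}
We call $\Omega\in\C^\times$ an \emph{integral period} if there is a pure tensor $W_0^p\in\pi_f^p$ with $W^p_0(1)=1$ such that the class of $\delta(W_\theta\otimes W_0^p)/\Omega$ comes from $H^d_c(Y^G_{U^p\mathcal K_0},L_\theta^*)$ for some tame level $U^p$. Here $L_\theta^*$ is the $\OO$-dual.
\end{dfn}

\begin{rem}\label{rem:hida}
Under the hypotheses of Section \ref{sec:CPR}, Hida's period $\Omega_{\pi,p}$ is an integral period. Indeed, by definition it makes the class of the $p$-stabilized newform integral. The formulas of \cite[Sections 3.1, 6.2]{na} give for the $\dd y$-component, in the monomial basis used there, the expression of Lemma \ref{lem:whit} times $\binom na\binom nb$, up to powers of $2$, $i$ and $\sigma(\xi)$. The binomial coefficients account for the passage to the basis dual to $\PP_\OO$. All these numbers are $p$-adic units, as is the different which enters the normalization of the newform.

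An integral period for $\pi$ is also one for each twist of $\pi$ by an algebraic Hecke character. To see this, take the cup product with the avatar of the character composed with $\det$.
\end{rem}

\subsection{Lattices and symbols}
Fix $W^p\in\pi_f^p$ and a tame level $U^p$ which fixes it and is neat as in Section \ref{sec:eis}. Let $\overline X_G$ be the Borel--Serre bordification. Let $C_\bullet$ be the complex of smooth singular $\OO$-chains of $G(E)\backslash(\overline X_G\times G(\A_{E,f}))/U^p$ relative to the boundary, where the adelic group is taken discrete. It is a complex of $\OO[G_p]$-modules, free over each compact open subgroup. For an $\OO$-free representation $\Theta$ of $G_p$ and $R=\OO$ or $\C$, put
\[ \mathbf C(\Theta)=C_\bullet\otimes^{\mathbf L}_{\OO[G_p]}\Theta,\qquad\mathbf H^d(\Theta,R)={\rm Ext}^d_\OO(\mathbf C(\Theta),R). \]
A class $\kappa\in\mathbf H^d(\Theta,\OO)$ restricts to classes $\kappa_U\in H^d_c(Y^G_{U^pU},\Theta^*)$ for all compact open $U\subset G_p$. These are compatible with shrinking $U$ and with translation by $G_p$.

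Given an equivariant map $\Theta\to\Pi$, integration of the forms $\delta(W_p\otimes W^p)/\Omega$ is a $G_p$-invariant cocycle. It defines a class in $\mathbf H^d(\Theta,\C)$. A \emph{symbol} is a lift $\kappa\in\mathbf H^d(\Theta,\OO)$ of this class.

\begin{lem}\label{lem:sym}
\begin{enumerate}
\item Let $\Theta=\OO[G_p]\otimes_{\OO[\mathcal K_0]}L_\theta$. A symbol exists if $\Omega$ is an integral period, $W^p\in\OO[G(\A^p_{E,f})]W_0^p$, and $U^p$ fixes the translates of $W_0^p$ involved and is small enough. For any $W^p$ and $\Omega$, a symbol exists after multiplying $W^p$ by a power of $p$.
\item Under the hypotheses of Theorem \ref{thm:B}, each $\Pi_w$ has a $K$-model with an invariant $\OO$-free lattice $\Theta_w$ such that the following holds. For $\Theta=\bigotimes_w\Theta_w$ and any $W^p$, a symbol exists after multiplying $W^p$ by a power of $p$.
\end{enumerate}
\end{lem}

\begin{proof}
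In (1), Shapiro's lemma gives $\mathbf H^d(\Theta,R)=H^d_c(Y^G_{U^p\mathcal K_0},{\rm Hom}(L_\theta,R))$, whence the first assertion. For the others it suffices to show that $H_d(\mathbf C(\Theta))$ is finitely generated over $\OO$. Indeed, our class is a homomorphism from this module to $\overline\Q_p$. After enlarging $K$, a multiple of it then takes values in $\OO$, and it lifts by the universal coefficient theorem. Finite generation is clear in (1).

For (2), choose the $K$-models so that the maps $\langle\,\cdot\,\rangle$ are defined over $K$. Each $\Pi_w$ has an invariant norm:
\begin{itemize}
\item If $w$ is not ordinary, $\Pi_w$ is the space of locally algebraic vectors of the unitary Banach representation attached to a twist of $V^\flat_w$ (\cite{bb} for distinct Satake parameters, \cite[Theorem 1.3]{cdp} in general).
\item If $\pi_w$ is an ordinary principal series, $\Pi_w$ lies in the continuous induction of a unitary character.
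\item If $\pi_w$ is ordinary and special, unitarity of the central character forces $n_\tau=0$ above $w$. Then $\Pi_w$ is a unitary twist of the Steinberg representation.
\end{itemize}

We now follow Vign\'eras \cite{vi}. By \cite[Theorem II.3.1]{ss} there is an exact sequence
\[ 0\to{\rm ind}_{S_1}^{G_w}M_1\to{\rm ind}_{S_0}^{G_w}M_0\to\Pi_w\to0 \]
given by the chains on the tree. Here $S_1$ and $S_0$ are the stabilizers of an edge and of one of its vertices, and $M_1\subset M_0\subset\Pi_w$ are finite-dimensional; the action on $M_1$ is twisted by the orientation character. Let $M_i^0$ be the unit balls, and let $\Theta_w$ be the cokernel of ${\rm ind}\,M_1^0\to{\rm ind}\,M^0_0$. Since $M_0^0/M_1^0$ is torsion-free, this map is injective modulo $\varpi$, as one sees at an extremal edge of a chain. So $\Theta_w$ is torsion-free, and it embeds in the unit ball of $\Pi_w$. It is thus separated and of countable rank, hence free.

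The tensor product of these resolutions is a finite resolution of $\Theta$. Its terms are finite sums of modules ${\rm ind}_S^{G_p}M$, where $M$ has finite rank and $S$ is an extension of a finitely generated abelian group by a compact open subgroup. By Shapiro's lemma and the Hochschild--Serre spectral sequence, $\mathbf C({\rm ind}_S^{G_p}M)$ has finitely generated homology. Hence so does $\mathbf C(\Theta)$.
\end{proof}

\subsection{Cup products}
Fix a symbol $\kappa$ from Lemma \ref{lem:sym}, and $\Phi$ and $U_H^p\subset U^p$ as in Section \ref{sec:eis}. Let $H(F_p)$ act on $C(\GG,\OO)$ by translation by $\det$, and on $C_c(F_p^2\setminus\{0\},\OO)$ by right translation. Pull $\kappa$ back along the proper map $Y_U\to Y^G$ and form
\[ \kappa\cup[\det]\cup\Eis_\Phi\in H^{3d-1}_c\bigl(Y_U,\ \Theta^*\otimes\OO[[\GG]]\otimes{\rm Meas}(\ZZ,\OO)\bigr). \]
Let $M$ be an $\OO$-module and $T$ a $U$-invariant element of $\Theta\otimes C(\GG,\OO)\otimes C_c(F_p^2\setminus\{0\},\OO)\otimes M$. Contracting the cup product with $T$, for $\ZZ$ large, and integrating over $Y_U$ gives $I_U(T)\in M$. The compatibilities of $\kappa$ and $\Eis_\Phi$ yield
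\begin{equation}\label{eq:tr}
I_U({\rm Tr}_{U/U'}T')=I_{U'}(T'),\qquad I_{gUg^{-1}}(gT)=I_U(T)\quad(g\in H(F_p)).
\end{equation}

Put $A=\Theta\otimes C(\GG,\OO)\otimes K/\OO$, a smooth representation of $H(F_p)$. Let $R\subset P(F_p)$ be compact open and $x\in A^R$. Choose $U$ fixing $x$ with $U\cap P=R$. For instance, take $R$ times a deep principal congruence subgroup of an $R$-stable lattice. Define
\[ \mathcal I_R(x)=I_U(x\otimes\mathbf 1_{\ee U})\in K/\OO,\qquad\mathcal I=\mathcal I_{P_0}. \]

\begin{prop}\label{prop:mir}
$\mathcal I_R(x)$ is independent of $U$. If $F_v=\Q_p$, then $\mathcal I$ is invariant under the operator $\mathcal U_v=\sum_{b=0}^{p-1}[p,b]_v$ on $A^{P_0}$.
\end{prop}

\begin{proof}
If $U'\subset U$ are two choices, then ${\rm Tr}_{U/U'}\mathbf 1_{\ee U'}=\mathbf 1_{\ee U}$, so \eqref{eq:tr} gives the independence. It also gives $\mathcal I_{gRg^{-1}}(gx)=\mathcal I_R(x)$ for $g\in P(F_p)$. For $R'\subset R$, use the same congruence subgroup to define $U'\subset U$. Then $\ee U'=\ee U$, and \eqref{eq:tr} gives $\mathcal I_R({\rm Tr}_{R/R'}x')=\mathcal I_{R'}(x')$. Finally, $\mathcal U_vx$ is the trace of $gx$ from $gP_0g^{-1}$ to $P_0$, where $g=[p,0]_v$.
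\end{proof}

Passing to the limit over the quotients $p^{-r}\OO/\OO$, we get a map $\mathcal I:(\Theta\otimes C(\GG,\OO))^{P_0}\to\OO$. We extend it $\overline\Q_p$-linearly.

\section{Integral expression of Asai $L$-functions}\label{sec:unf}

For $W_p\in\pi_p$ define the following integrals, continued meromorphically in $s$:
\begin{align*}
Z^p(s)&=\frac1{\vol(U^p_H)}\int_{N(\A_f^p)\backslash H(\A_f^p)}W^p(g)\Phi(\ee g)\chi(\det g)|\det g|^s\,\dd g,\\
Z_p(s)&=\frac1{\vol(\OO_{F,p})}\int_{F_p^\times}W_p([a,0])\chi(a)|a|^{s-1}\,\dd^\times a .
\end{align*}
If $W_p$ is a pure tensor, we write $Z_p=\prod_{v\mid p}Z_v$.

\begin{prop}\label{prop:unf}
Let $\chi$ be critical, and let $x\in\Theta\otimes\overline\Q_p$ be such that $x\otimes\hchi$ is $P_0$-invariant. The image of $x$ in $\Pi$ has the form $W_p\otimes Q_k$, and
\[ \mathcal I(x\otimes\hchi)=\frac{c_0}{\Omega}\prod_\sigma\frac{j_\sigma!}{(-2\pi i)^{j_\sigma+1}}\cdot\bigl[Z^p(s)Z_p(s)\bigr]_{s=0}, \]
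where $c_0=\pm(8i)^{-d}$ depends only on $d$.
\end{prop}

\begin{proof}
The representation $\Theta\otimes K$ is a smooth representation tensored with $\PP$. Invariance under the Lie algebra of $P$ gives $x=x_0\otimes Q_k$ with $x_0$ smooth. Choose $U$ with $U\cap P=P_0$ which acts on $x_0$ by $\chi_p(\det)^{-1}$. For $v=\ee g$ put $Q_k[v]=\Nr(\det g)^{-k}g^{-1}Q_k$. This is a well-defined regular function on a product of punctured planes, hence a polynomial in $v$. The element
\[ T(v)=\mathbf 1_{\ee U}(v)\,x_0\otimes Q_k[v]\otimes\hchi \]
is $U$-invariant. Shrinking $U$ does not change $I_U(T)$, by \eqref{eq:tr}, and makes $T$ constant on $\ee U$ modulo any given power of $p$. So $\mathcal I(x\otimes\hchi)=I_U(T)$.

Put $W=W_p\otimes W^p$. We have $g_pQ_k[vg_p]\,\hchi(\det g_f)=Q_k[v]\,\chi(\det g_f)$. By Proposition \ref{prop:eis}, $\pm\Omega\,I_U(T)$ is therefore the value at $s=0$ of
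\[ \int_{\widetilde Y_U}\chi(\det g_f)|\det g|_\A^s\sum_{v\in F^2\setminus\{0\}}\Phi(vg^p)\mathbf 1_{\ee U}(vg_p)\ \delta(W)(g)(Q_k[v])\wedge\mathbf U(v,g_\infty). \]
This integral is entire and computes the cup product. Indeed $\delta(W)$ decreases rapidly on $Y_U$, while the theta series has moderate growth on $Y_U$ and decreases rapidly along the fibers.

For ${\rm Re}(s)\gg0$ we unfold as in \cite{fl}, using $F^2\setminus\{0\}=P(F)^+\backslash H(F)^+$. Insert \eqref{eq:four}. Integration over $N(F)\backslash N(\A)$, which has volume one, leaves the terms with $a\in F^\times$. By Lemma \ref{lem:inf} only the $\dd y$-component of $\mathcal W(Q_k)$ contributes, and it does not depend on $x$. For $a\in F^\times$ we have $[a,0]Q_k=\Nr(a)^{-k}Q_k=\chi(a_f)Q_k$. So the term indexed by $a$ is the translate of the term $a=1$ by $[a',0]$, where $a'$ has finite part $a$ and infinite components $|\sigma(a)|$.

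The sum over $F^\times$ now cancels the quotient by the totally positive elements, leaving a factor $2^d$, and the integral factors. The infinite places are given by Lemma \ref{lem:inf}, and the finite places prime to $p$ give $Z^p(s)$. At $p$ the integrand is supported on $P(F_p)U$, which is the disjoint union of the $gU$ for $g\in P(F_p)/P_0$. This gives $Z_p(s)$.
\end{proof}

\section{$p$-adic Asai $L$-functions}\label{sec:main}

A \emph{tame datum} is a finite family of triples $(W^p,\Phi,U_H^p)$ with $\int\Phi=0$. By Section \ref{sec:tame}, the sum of the corresponding integrals is
\begin{equation}\label{eq:B}
\sum Z^p(s)=(\chi|\cdot|^s)(B)\cdot L^{(p\infty)}(s,\As^+(\pi)\otimes\chi),
\end{equation}
where $B$ is a finite $K$-linear combination of ideles prime to $p$, independent of $\chi$. We regard $B$ as an element of $\OO[[\GG]][1/p]$ or $\Lambda[1/p]$. By Proposition \ref{prop:tame}(1), the element $a$ of the theorems is a linear combination of such $B$. So, apart from integrality, it is enough to prove the theorems with $B$ in place of $a$. We give the constructions for one triple, and add them over the datum.

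\subsection{Bounding denominators}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:C}]
Take $\Theta$ as in Lemma \ref{lem:sym}(1). Let $\mathcal C\subset C(\GG,\overline\Q_p)$ be the span of the critical $\hchi$. For $\phi\in\mathcal C$ define $f_\phi:\OO_{E,p}\to\mathcal C$ by
\[ f_\phi(y)(\gamma)=\mathbf 1_{\OO_{F,p}^\times}(\ell(y))\ \nu(\ell(y))\ \phi([\ell(y)]\gamma). \]
It satisfies $\nu(u)f_\phi((y-b)/u)(\gamma[u])=f_\phi(y)(\gamma)$ for $[u,b]\in P_0$. Moreover
\[ f_{\hchi}(y)=(\theta\chi_p\mathbf 1_{\OO^\times_{F,p}})(\ell(y))\,Q_k(y)\cdot\hchi .\]
So $f_\phi$ is polynomial of degree at most $n$ on the cosets of $p^r\OO_{E,p}$, for $r$ large. For such $r$ the element
\[ x_r(\phi)=\nu(p)^{-r}\sum_{b\in\OO_{E,p}/p^r}[p^r,b]\otimes\bigl(W_\theta\otimes f_\phi(b+p^rZ)\bigr)\in\Theta\otimes\mathcal C \]
is independent of the representatives $b$ and is $P_0$-invariant. By \eqref{eq:equiv}, its image in $\Pi\otimes\mathcal C$ is $\langle f_\phi\otimes\theta\rangle$. Put $\mu(\phi)=c_0^{-1}\mathcal I(x_r(\phi))$. By Proposition \ref{prop:unf}, Lemma \ref{lem:p}(1) and \eqref{eq:B}, this is independent of $r$, and $\mu(\hchi)$ is the right side of \eqref{eq:int} with $a=B$. Since $\mathcal I$ is integral,
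\begin{equation}\label{eq:bd}
|\mu(\phi)|_p\le C\,p^{rh}\max_b\|f_\phi(b+p^rZ)\| .
\end{equation}
Here $\|\cdot\|$ is the largest supremum norm of a coefficient, and $C=1$ if a symbol exists without rescaling.

For Theorem \ref{thm:C}, put $n_0=\min n_\sigma$. The critical characters of $\Gamma$ span the even functions which are $u^{-\ww-n_0}$ times a locally polynomial function of degree at most $n_0$. Let $\phi$ be such a function, supported on $\pm u_0+p^r\Z_p$ and equal to $u^{-\ww-n_0}((u-u_0)/p^r)^i$ on $u_0+p^r\Z_p$. There is a constant $r_0$ such that $f_\phi(b+p^{r+r_0}Z)$ is a polynomial of norm at most one. Then \eqref{eq:bd} gives $|\mu(\phi)|_p\le C'p^{rh}$. By the theory of Amice--V\'elu and Vishik (\cite[\S\S I.5, II.3]{cz}), $\mu$ extends to a distribution of order $h$, uniquely if $h<n_0+1$. If $h\geq n_0+1$, one extends it by zero on the wavelets of degree greater than $n_0$.

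For Theorem \ref{thm:A} we have $h=0$. As $r\to\infty$, the non-constant coefficients in \eqref{eq:bd} tend to zero, so $|\mu(\phi)|_p\le C\sup|\phi|_p$. The $K$-valued elements of $\mathcal C$ are dense in $C(\GG,K)$, and $\mu$ maps them to $K$. Hence $\mu$ is a measure $\mathscr L_B\in\OO[[\GG]][1/p]$, determined by its critical values. Taking linear combinations, we get $\mathscr L_a\in\OO[[\GG]][1/p]$.

Now take $B=bB_0$ from Proposition \ref{prop:tame}(2). For this datum $C=1$, so $\mathscr L_B\in\OO[[\GG]]$. Comparing critical values gives
\[ B_0\mathscr L_a=b^{-1}a\mathscr L_B\in\OO[[\GG]] .\]
Since $B_0$ is not a zero divisor modulo $\varpi$, it follows that $\mathscr L_a\in\OO[[\GG]]$.
\end{proof}

\subsection{From lattices to Wach modules}
From now on we assume the hypotheses of Theorem \ref{thm:B}, and take $\Theta_w$ from Lemma \ref{lem:sym}(2). We give $\Theta_w^*$ its profinite topology. An element $l\in\Theta_w^*$ defines a $\mathsf J_w^*$-valued functional $\mu_l$ on locally polynomial functions on $\OO_{E,w}$ of degree at most $n$, by
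\[ \Bigl(\int f\,\dd\mu_l\Bigr)(\eta)=l\langle f\otimes\eta\rangle. \]
If $w$ is ordinary, then $\nu$ is unitary, and \eqref{eq:equiv} shows that $\mu_l$ is a measure, bounded uniformly in $l$.

\begin{lem}\label{lem:wach}
Let $w$ lie above $\Sigma$. Then $\mu_l$ extends uniquely to a distribution of order less than $n+1$. The Amice transform $l\mapsto y_l=\int(1+X)^x\dd\mu_l$ is a continuous map from $\Theta_w^*$ to the Wach module $\mathbf N_w$ of some lattice in $V_w^\flat$.
\end{lem}

\begin{proof}
Apply $[p^r,b]$ to $\langle x^i\mathbf 1_{\Z_p}\otimes\eta\rangle$. Since $\Theta_w$ is invariant, \eqref{eq:equiv} gives
\begin{equation}\label{eq:gr}
\Bigl\|\varphi^{-r}\int_{b+p^r\Z_p}\Bigl(\frac{x-b}{p^r}\Bigr)^i\dd\mu_l\Bigr\|\le C\qquad(0\le i\le n),
\end{equation}
with $C$ independent of $l$, $r$ and $b$. The operator $p^{n+1}\varphi$ is topologically nilpotent on $D_w$. So the Riemann sums formed with Taylor polynomials of degree $n$ converge. They define the unique extension, and it satisfies \eqref{eq:gr} for all $i\geq0$ with a larger $C$. The convergence is uniform in $l$, so each coefficient of $y_l\in\mathscr R\otimes D_w$ is continuous in $l$.

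Next we check the condition in (W2). It says that $\varphi^{-r}\int\zeta^xx^i\,\dd\mu_l$ is a multiple of $\omega_w$, for $i\le n$ and $\zeta$ of exact order $p^r$, $r\geq1$. Pair this vector with an $\eta$ such that $\eta(1)=0$. The result is $l\langle\zeta^xx^i\mathbf 1_{\Z_p}\otimes\nu(p)^r\eta\rangle$. The Fourier transform of $\zeta^x\mathbf 1_{\Z_p}$ is supported in $p^{-r}\Z_p^\times$, where $\nu(p)^r\eta$ vanishes. So the result is zero by \eqref{eq:kir}, and $y_l\in\mathscr R\otimes\mathbf N_w$.

It remains to bound the coordinates of $y_l$ in a basis $\mathbf n$ of $\mathbf N_w$. Fix $\rho$ with $p^{-1/(p-1)}<\rho<1$, and let $|\cdot|_r$ be the Gauss norm of radius $\rho^{1/p^r}$ on ${\rm Frac}\,\mathscr R$. Then $|\varphi^r(f)|_r=|f|_0$. Let $\mathbf d$ be a basis of $D_w$, and write $\mathbf n=\mathbf dM$ and $\varphi^r(\mathbf n)=\mathbf nA_r$. By (W1), the matrices $A_r^{-1}$ and $(\varphi^r(X)/X)^{n+1}A_r$ have entries in $\OO[[X]]$. So $|A_r^{\pm1}|_r\le\rho^{-n-1}$. Now
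\[ \mathbf n=\varphi^r(\mathbf d)\,\varphi^r(M)A_r^{-1}, \]
and this transition matrix and its inverse are bounded for $|\cdot|_r$, uniformly in $r$.

For $|X|\le\rho^{1/p^r}$, the function $(1+X)^x$ is analytic of norm one on the cosets of $p^{r+r_0}\Z_p$, where $r_0$ depends only on $\rho$. By \eqref{eq:gr}, the coordinates of $y_l$ in $\varphi^r(\mathbf d)$ are thus bounded for $|\cdot|_r$, uniformly in $r$ and $l$. The same then holds for the coordinates in $\mathbf n$, which therefore lie in $p^{-c}\OO[[X]]$ for a fixed $c$. We rescale the lattice. Continuity follows because the topology of $\OO[[X]]$ is that of coefficientwise convergence and $M\in\GL(K[[X]])$.
\end{proof}

Let $v\mid p$ and $l=\otimes_{w\mid v}l_w$. Let $\mu_{l,v}$ be the push-forward of $\bigotimes_{w\mid v}\mu_{l_w}$ by $\ell:\OO_{E,v}\to\OO_{F,v}$. By \eqref{eq:equiv}, replacing $l$ by $l\circ[u,b]$, with $[u,b]\in P(\OO_{F,v})$, replaces $\mu_{l,v}$ by
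\begin{equation}\label{eq:act}
f\longmapsto\nu(u)\int f(x/u)\,\dd\mu_{l,v}.
\end{equation}
If $v=ww'\in\Sigma$, then $\ell(x,x')=(x-x')/\xi_w$. So the Amice transform of $\mu_{l,v}$ is
\[ y_{l,v}=\sigma_{1/\xi_w}(y_{l_w})\otimes\sigma_{-1/\xi_w}(y_{l_{w'}})\in\mathbf N_v:=\mathbf N_w\otimes_{\OO[[X]]}\mathbf N_{w'}, \]
and $\mathbf N_v$ is a Wach module of $V_v^\flat$. The sets $(b,b)+p\Z_p^2$, for $0\le b<p$, partition $\ell^{-1}(p\Z_p)\cap\Z_p^2$. So replacing $l$ by $l\circ\mathcal U_v$ replaces $\mu_{l,v}$ by $f\mapsto\varphi^{-1}\int_{p\Z_p}f(x/p)\,\dd\mu_{l,v}$. That is,
\begin{equation}\label{eq:psi}
y_{l\circ\mathcal U_v,v}=\psi(y_{l,v}).
\end{equation}

\subsection{Invariants in a tensor product}
For a Wach module at $v\in\Sigma$, let $[u]\in\Z_p^\times$ act by $u^{-m_v}\sigma_u$. A superscript $+$ denotes the part fixed by $[-1]$, which is a compact $\Lambda$-module.

\begin{lem}\label{lem:desc}
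For $v\in\Sigma$, let $\mathbf M_v$ be a Wach module of an absolutely irreducible crystalline representation of dimension at least two with non-negative Hodge--Tate weights. Put $\mathbf H_v=(\mathbf M_v^+)^{\psi=1}$. If $z\in(\widehat\bigotimes_\Lambda\mathbf M_v^+)[1/p]$ is fixed by $\psi$ acting on each factor, then $z$ comes from $(\bigotimes_\Lambda\mathbf H_v)[1/p]$.
\end{lem}

\begin{proof}
We may replace $\Lambda$ by one of its factors $\OO[[\gamma-1]]$. We first study one module $\mathbf M$, the corresponding summand of $\mathbf M_v^+$, and put $\mathbf H=\mathbf M^{\psi=1}$. An isogeny means a continuous map which has a continuous inverse up to a power of $p$.

\emph{Step 1: $\mathbf M$ is isogenous to a product of copies of $\Lambda$.} The fixed field of $\gamma$ in $(\OO/\varpi)((X))$ is $\OO/\varpi$, so $(\mathbf M/\varpi)^{\gamma=1}$ is finite. As $\mathbf M$ is $\OO$-flat, its minimal resolution has the form $0\to\Lambda^b\to\Lambda^I\to\mathbf M\to0$ with $b$ finite. Finitely many coordinates of the first map generate the span of all of them. After a change of coordinates we get $\mathbf M\cong\mathbf M_0\times\Lambda^{I'}$, with $\mathbf M_0$ finitely generated.

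Suppose that $\mathbf M_0$ has torsion. After enlarging $K$, there is then an eigenvector of the $\sigma_u$ in the $(\varphi,\Gamma)$-module. Its eigenspace is finite-dimensional over $K$ and stable under $\varphi$. An eigenvector of $\varphi$ in it spans a sub-$(\varphi,\Gamma)$-module of rank one, contrary to irreducibility. So $\mathbf M_0$ is torsion-free, and it is isogenous to its bidual, which is free.

\emph{Step 2: there is a continuous $\Lambda$-linear map $\pi_v:\mathbf M\to\mathbf H$ which is a power of $p$ on $\mathbf H$.} The module $\mathbf H$ is finitely generated by (W3). The quotient $\mathbf M/\mathbf H$ embeds in $\mathbf M$ by $1-\psi$, so it is torsion-free. Let $f$ be an irreducible distinguished polynomial. An element of $\mathbf H[1/p]$ whose coordinates from Step 1 are all divisible by $f$ lies in $f\mathbf M[1/p]$, hence in $f\mathbf H[1/p]$. So the coordinates generate the dual of $\mathbf H[1/p]$, which is free over the principal ideal domain $\Lambda[1/p]$. This gives $\pi_v$.

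\emph{Step 3: there are $0\ne\lambda_v\in\Lambda$ and a continuous $\Lambda$-linear $s_v:\mathbf M\to\mathbf M$ such that $\lambda_v+s_v(1-\psi)$ maps $\mathbf M$ to $\mathbf H$.} Let $e$ exceed the Hodge--Tate weights. By (W1), $\varphi$ preserves $X^e\mathbf M_v$ and is topologically nilpotent on it. Since $\mathbf M_v/X^e\mathbf M_v$ has finite rank over $\OO$, some $\lambda_v\neq0$ maps $\mathbf M$ into $X^e\mathbf M_v$. Put $s_v=\sum_{r\ge1}\varphi^r\lambda_v$. Then $(1-\psi)s_v=-\lambda_v$, as required.

Now apply $\bigotimes_v(\lambda_v+s_v(1-\psi))$ to $z$. We find that $\lambda z$ comes from $(\bigotimes\mathbf H_v)[1/p]$, where $\lambda=\prod\lambda_v$. Normalize the $\pi_v$ to be the identity on $\mathbf H_v$, and put $z'=(\bigotimes\pi_v)z$. Then $\lambda z'=\lambda z$. By Step 1 the completed tensor product is torsion-free after inverting $p$. Hence $z=z'$.
\end{proof}

\subsection{Interpolation formula}

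\begin{proof}[Proof of Theorem \ref{thm:B}]
Restrict $\mathcal I$ to the $P_0$-invariants of $\Theta\otimes C(\Gamma,\OO)\otimes K/\OO$. By Pontryagin duality it is an element of the coinvariants $(\Theta^*\widehat\otimes\Lambda)_{P_0}$. Consider the continuous map
\[ \Theta^*\widehat\otimes\Lambda\to\widehat{\bigotimes_{v\in\Sigma}}\mathbf N_v^+,\qquad l\otimes\lambda\mapsto\lambda\cdot\prod_{v\notin\Sigma}\int_{\OO_{F,v}^\times}\nu(x)[x]\,\dd\mu_{l,v}\cdot\bigotimes_{v\in\Sigma}y_{l,v}^+ ,\]
where the tensor product on the right is over $\Lambda$. By \eqref{eq:act} it factors through the coinvariants. Let $z$ be the image of $c_0^{-1}\mathcal I$. For $v\in\Sigma$, the element $p\in F_v^\times$ acts trivially on $C(\Gamma,\OO)$. So Proposition \ref{prop:mir} and \eqref{eq:psi} show that $z$ is fixed by $\psi$ on each factor.

Let $\chi$ be critical and $v\in\Sigma$, and put $j=k+m_v$. For $r$ large put
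\[ g_v(x)=p^{-r(j+1)}\sum_{u\in(\Z/p^r)^\times}\chi_v(u)^{-1}\zeta_r^{ux}. \]
For $y=\int(1+X)^x\dd\mu\in\mathbf N_v$ define
\[ e_\chi(y)=\frac1{j!}\,\varphi^{-r}\int_{\Z_p}g_v(x)x^j\,\dd\mu\ \in\ \overline\Q_p\otimes D_w\otimes D_{w'} .\]
This map is continuous and $\hchi$-linear. By (W3), it equals $\exp^*_\chi(y)\,\omega_w\otimes\omega_{w'}$ when $\psi(y)=y$.

Let $\eta_v\in\mathsf J_w\otimes\mathsf J_{w'}$ for $v\in\Sigma$. For $v\notin\Sigma$, let $\eta_v$ be the ordinary refinement and put $g_v=\theta_v\chi_v\mathbf 1_{\OO^\times_{F,v}}$. Then
\[ x=\Bigl\langle Q_k\prod_{v\mid p}\mathbf 1_{\OO_{E,v}}\cdot(g_v\circ\ell)\ \otimes\ \bigotimes_{v\mid p}\eta_v\Bigr\rangle\in\Pi=\Theta\otimes\overline\Q_p \]
makes $x\otimes\hchi$ invariant under $P_0$. By construction, the pairing of $(\bigotimes e_\chi)(z)$ with $\bigotimes_{v\in\Sigma}\eta_v$ is $c_0^{-1}\mathcal I(x\otimes\hchi)/\prod_{v\in\Sigma}j_v!$. Proposition \ref{prop:unf}, Lemma \ref{lem:p} and \eqref{eq:B} now give
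\begin{equation}\label{eq:val}
\Bigl(\bigotimes_{v\in\Sigma}e_\chi\Bigr)(z)=\hchi(B)\prod_{v\notin\Sigma}\mathcal E_v(\chi)\cdot L^{\rm alg}(\chi)\cdot\bigotimes_{v\in\Sigma}(\omega_w\otimes\omega_{w'}).
\end{equation}

The representation $V_v^\flat$ is semisimple, being a tensor product of irreducible representations in characteristic zero. After enlarging $K$, let $V'_v$ be its absolutely irreducible summand with the Hodge--Tate weight $0$. This summand is unique, and $\omega_w\otimes\omega_{w'}$ lies in $D_{\rm cris}(V_v')$. It is not a character, since $\varphi$ has no unit eigenvalue on $D_w\otimes D_{w'}$ for $v\in\Sigma$. Project $z$ to the Wach modules of the $V_v'$, which preserves \eqref{eq:val}. By Lemma \ref{lem:desc} and (W3), the result comes from $\bigotimes_vH^1_\Iw(F_v,V_v^\flat(-m_v))$. Any lift under \eqref{eq:surj} is the required class $\mathbf z_B$.
\end{proof}

\section{Local integrals at tame places}\label{sec:tame}

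Let $v\nmid p$ be finite. The local factors of $Z^p(s)$ depend on $(\chi,s)$ only through $Y_v=\chi_v(\varpi_v)q_v^{-s}$. As $W_v$ and $\Phi_v$ vary, they span $\C[Y_v^{\pm1}]\,L(s,\As^+(\pi_v)\otimes\chi_v)$. For unramified data they equal the $L$-factor. (See \cite{ja} for split $v$, and \cite{fl}, \cite[Theorem 4.2]{ma} otherwise.) This proves \eqref{eq:B}.

\begin{prop}\label{prop:tame}
\begin{enumerate}
\item The ideal of $\OO[[\GG]][1/p]$ generated by the elements $B$ contains $\mathfrak a(\GG)$. The same holds for $\Gamma$.
\item Let $\Omega$ be an integral period. There is a triple for which the first assertion of Lemma \ref{lem:sym}(1) applies and $B=bB_0$. Here $b\in K$ has $|b|_p\ge1$, and $B_0\in\OO[[\GG]]$ is not a zero divisor modulo $\varpi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be a large finite set of finite places prime to $p$, and let $\mathfrak q\notin S$ be prime to $p$. Take the spherical vector at $\mathfrak q$, and let
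\[ \Phi_{\mathfrak q}=\mathbf 1_{\OO_{\mathfrak q}^2}-q_{\mathfrak q}^2\mathbf 1_{\varpi_{\mathfrak q}\OO_{\mathfrak q}^2}. \]
This function has integral zero. It multiplies the $L$-factor by
\[ B_{\mathfrak q}=1-q_{\mathfrak q}^2\,\omega_\pi(\varpi_{\mathfrak q})[\varpi_{\mathfrak q}]^2 .\]

(1) At the places of $S$, choose finite sums of local data which give the $L$-factors. Then $B=B_{\mathfrak q}$. Let $\varepsilon$ be the avatar of $\omega_\pi|_{\A^\times}|\cdot|^{-2}$. Ideals of $\OO[[\GG]]$ are closed. By Chebotarev's theorem, the ideal generated by the $B_{\mathfrak q}$ therefore contains $1-\varepsilon(x)[x]^2$ for every idele $x$. The quotient of $\OO[[\GG]][1/p]$ by it is generated by finitely many square roots of non-zero scalars, so it is a finite product of fields. Its points are avatars of Hecke characters $\chi$ with $\chi^2\omega_\pi=|\cdot|^2$. It suffices to find, for each such $\chi$ which is not exceptional, a datum with $\hchi(B)\ne0$.

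The places of $E$ which are split over $F$ have density one. By the refined multiplicity one theorem (\cite{ra}), there is a split place $\mathfrak q=uu'$ outside $S$ and prime to $p$ with $\pi_u\otimes\chi_{\mathfrak q}|\cdot|^{-1}\not\cong\pi_{u'}^\vee$. The local integral at $\mathfrak q$, divided by the $L$-factor and evaluated at $s=0$, is a non-zero invariant functional on $\pi_u\otimes\pi_{u'}\otimes\mathcal S(F_{\mathfrak q}^2)\otimes\chi_{\mathfrak q}(\det)$. Suppose that it vanished whenever $\int\Phi_{\mathfrak q}=0$. It would then give a non-zero invariant functional on $\pi_u\otimes\pi_{u'}\otimes(\chi_{\mathfrak q}|\cdot|^{-1})(\det)$, which does not exist. So we obtain the desired datum. The proof for $\Gamma$ is the same.

(2) Let $v\in S$ have residue characteristic $q$. Average $\Psi(-b)[1,b]W_{0,v}$ over $b$ in a large lattice of $E_v$. The result $W_v$ is an $\OO$-linear combination of translates of $W_{0,v}$. Its Kirillov function is the characteristic function of a pro-$q$ open subgroup of $E_v^\times$. Take a small pro-$q$ level $U_v\subset H(F_v)$ and $\Phi_v=\mathbf 1_{\ee U_v}$. The local factor of $Z^p(s)$ is then
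\[ \vol(U_v\cap P)^{-1}\int_{F_v^\times}W_v([a,0])\chi(a)|a|^{s-1}\dd^\times a .\]
This is a power of $q^{1/2}$, hence a unit. So $B$ is a unit times $B_{\mathfrak q}\prod_{v\in S}R_v([\varpi_v])$, where $R_v$ is the Euler polynomial at $v$.

Each of these factors is a polynomial with constant term one in an element $g\in\GG$ of infinite order. Its content thus has absolute value at least one. Its primitive part reduces to a non-zero polynomial over a finite field, which divides $g^{e}(g^{e'}-1)$ for some $e\geq 0$ and $e'\ge1$. The latter is not a zero divisor in $(\OO/\varpi)[[\GG]]$.
\end{proof}

\section{Local integrals at $p$}\label{sec:p}

Let $v\mid p$, and let $W_v$ be given by \eqref{eq:kir} with $f_0=\mathbf 1_{\OO_{E,v}}\cdot(g\circ\ell)$, for a locally constant function $g$ on $\OO_{F,v}$.

\begin{lem}\label{lem:p}
\begin{enumerate}
\item If $\eta=\theta$ and $g=\theta_v\chi_v\mathbf 1_{\OO_{F,v}^\times}$, then $Z_v(s)=\gamma(s,\theta_v\chi_v,\psi_{F,v}^{-1})^{-1}$.
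\item Let $v\in\Sigma$, let $\chi$ be a critical character of $\Gamma$, and let $g=g_v$ be as in the proof of Theorem \ref{thm:B}. If $\eta=\nu(p)^r\eta_0$, then $Z_v(0)=\eta_0(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The push-forward by $\ell$ of the measure on $\OO_{E,v}$ is $\vol(\OO_{F,v})$ times the measure on $\OO_{F,v}$. Also $|a|_E^{1/2}=|a|$ for $a\in F_v$. Hence
\[ Z_v(s)=\int_{F_v^\times}\eta(a)\chi_v(a)|a|^s\,\widehat g(a)\,\dd^\times a,\qquad\widehat g(a)=\int g(x)\psi_F(ax)\,\dd x .\]
In (1), Tate's local functional equation turns this into $\gamma(1-s,(\theta_v\chi_v)^{-1},\psi_{F,v})$, which is the stated value.

In (2) we have $\zeta_r=\psi_{F,v}(-p^{-r})$. So $\widehat g$ is supported on $p^{-r}\Z_p^\times$, where it equals $p^{-r(j+1)}\chi_v(p^ra)^{-1}$. On this set $\eta=p^{r(1+m_v)}\eta_0(1)$. Thus $Z_v(0)=p^{-rk}\chi_v(p)^{-r}\eta_0(1)$. Finally $p^k\chi_v(p)=1$, because $\hchi$ factors through $\Gamma$.
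\end{proof}

Part (2) enters the proof of Theorem \ref{thm:B} as follows. The transpose of the operator $\varphi^{-r}$ in $e_\chi$ is $\nu(p)^r$. So for $v\in\Sigma$ the factor $\eta_v$ in the vector $x$ is to be read as $\nu(p)^r\eta_v$. Its local integral is $\eta_v(1)$, the pairing of $\eta_v$ with $\omega_w\otimes\omega_{w'}$.

\section{Local integrals at infinite places}\label{sec:inf}

Fix $\sigma$, and write $n$, $j$, $\xi$, $Z$, $Z'$ for $n_\sigma$, $j_\sigma$, $\sigma(\xi)$, $Z_\sigma$, $Z_{\sigma c}$.

\begin{lem}\label{lem:whit}
The form $\mathcal W_\sigma$ can be normalized as follows. For $0\le a,b\le n$ and $Q=((Z-z)/\xi)^a((Z'-\bar z)/\bar\xi)^b$, the $\dd y$-component of $\mathcal W_\sigma(Q)$ at $(z,y)$ is
\[ i^{a+b}\,(y/|\xi|)^{a+b+1}K_{a-b}(4\pi y/|\xi|)\,\Psi_\sigma(z). \]
\end{lem}

\begin{proof}
Conjugating by $[\xi,0]$, we may take $\xi=1$ and the character $e^{2\pi i(z+\bar z)}$. The form is unchanged when $\pi_\sigma$ and $\PP$ are twisted by the same character of $\det$. So we may take $\pi_\sigma$ unitary with trivial central character.

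The cohomology class is an ${\rm SU}(2)$-map from $\mathfrak p\otimes\PP_\sigma$ onto the minimal type of $\pi_\sigma$, which is the space of polynomials of degree at most $2n+2$. It is the Cartan product, and so it sends $y\partial_y\otimes Z^aZ'^b$ to $(-1)^bZ^{n+1+a-b}$.

Realize $\pi_\sigma$ on functions of $u\in\C$. There $Z^l$ corresponds to $u^l(1+|u|^2)^{-n-2}$. Its Whittaker function at $[y,0]$ is a constant times
\[ y\int_\C\frac{u^le^{2\pi iy(u+\bar u)}}{(1+|u|^2)^{n+2}}\,\dd u=2\pi i^ly\int_0^\infty\frac{r^{l+1}J_l(4\pi yr)}{(1+r^2)^{n+2}}\,\dd r=\frac{(2\pi y)^{n+2}}{(n+1)!}\,i^lK_{l-n-1}(4\pi y). \]
Since $[y,z]^{-1}Q=y^{a+b-n}Z^aZ'^b$ and $(-1)^bi^{a-b}=i^{a+b}$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:inf}
On $\GL_2(\R)^+/{\rm SO}(2)$, the $3$-form $\mathcal W_\sigma(\ell_\sigma^j)\wedge\mathbf U_\sigma(\ee,g)$ involves only the $\dd y$-component of $\mathcal W_\sigma(\ell^j_\sigma)$, and this component is independent of $x$. The integral of the $3$-form against $(\det g)^s$ over $\rho$ and $y$ converges for ${\rm Re}(s)>-1$. At $s=0$ it equals
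\[ \pm\frac1{16i}\cdot\frac{j!}{(-2\pi i)^{j+1}}\,\dd x, \]
with a sign depending only on the orientation.
\end{lem}

\begin{proof}
We have $\mathbf U_\sigma(\ee,g)=-\dd(e^{-\pi\rho^2}\dd x/4\pi y)$, and $\mathcal W_\sigma$ has no $\dd\rho$-component. So only the term $2\pi\rho e^{-\pi\rho^2}\dd\rho\wedge\dd x/4\pi y$ contributes. The integral over $\rho$ is $\pi^{-s}\Gamma(s+1)$.

For real $x$ we have $\ell_\sigma=(Z-x)/\xi+(Z'-x)/\bar\xi$. By Lemma \ref{lem:whit} and the Mellin transform of $K_{a-b}$, the integral over $y$ at $s=0$ is
\[ \frac{i^j}{4\pi}\sum_{a+b=j}\binom ja\int_0^\infty y^jK_{a-b}(4\pi y)\,\dd y=\frac{i^j}{16\pi(2\pi)^{j+1}}\sum_{a+b=j}\binom ja\Gamma(a+\tfrac12)\Gamma(b+\tfrac12). \]
The last sum is $\pi\,j!$ by the Chu--Vandermonde identity.
\end{proof}

\end{document}
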